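# Overturning of quasi-geostrophic shallow-water fronts

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study piecewise constant solutions of the quasi-geostrophic shallow-water equation with several fronts and monotone potential vorticity. The flat configurations are linearly stable in every Sobolev space. We prove that, for almost every such configuration, arbitrarily small, smooth, compactly supported perturbations become arbitrarily steep. If in addition a front lies on the flank of a jet, they overturn in finite time, and the overturning data are open and dense in $H^s$.

## 1. Introduction

The quasi-geostrophic shallow-water (QGSW) equation
$$q_t+u\cdot\nabla q=0,\qquad u=\nabla^\perp\psi=(-\psi_y,\psi_x),\qquad \Delta\psi-\psi=q \tag{1.1}$$
models a thin rotating layer of fluid, with lengths measured in units of the deformation radius. In plasma physics it is the Hasegawa–Mima equation. A curve across which the potential vorticity $q$ jumps is called a front. Monotone arrays of fronts, or *staircases*, are a standard idealization of banded planetary jets [10]. They are the solutions
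$$q=\sum_{j=1}^N\gamma_j\operatorname{sgn}\big(y-h_j-\varphi_j(t,x)\big),\qquad h_1<\dots<h_N,\quad \gamma_j>0. \tag{1.2}$$

A flat staircase passes the classical stability tests. Its linearized flow preserves every $H^s$ norm, and the nonlinear flow conserves the momentum $\sum\gamma_j\|\varphi_j\|_{L^2}^2$ as long as the fronts are graphs [8]. The question is whether they remain graphs.

**Vortex patch problems.** Patch boundaries stay smooth for the Euler equation [2, 4] and for QGSW [19]. Smoothness does not prevent folding. Dritschel's computations [9] suggest that arbitrarily shallow waves on a circular patch fold and shed filaments, and Polvani, Flierl and Zabusky [20] linked filamentation to stagnation points in a moving frame. Rigorous work includes a weakly nonlinear model [5] and perimeter growth by twisting [7].

**Vortex front problems.** For one front, small localized data give global solutions in the SQG family [6, 13, 14]. Yan and Zhang [21] proved this for QGSW, for data small in $H^{130}$, in $\langle x\rangle^{-1}L^2$ and in a Fourier norm. Hunter, Shu and Zhang [15] derived two-front equations for the Euler and SQG family and proved local well-posedness. We know of no published proof that an arbitrarily small smooth perturbation of a stable front overturns.

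**QGSW multi-front problem.** We show that staircases break. Theorem 5.1 gives data of size $a$ in $C^s$, supported in an interval of length $O(a^{-1}\log^2a^{-1})$, which break by time $O(a^{-1}\log a^{-1})$. As $a\to0$ these data tend to zero in $W^{s,p}$ for every $p>1$, and in $\langle x\rangle^{-\mu}H^s$ for every $\mu<1/2$. Theorem 5.2 shows that breaking is generic.

Breaking means actual overturning when a front lies on the flank of a jet. When every front is a jet core, we prove only that the slope exceeds any prescribed number. We do not treat weights $\mu\ge1/2$, such as the one in [21], or staircases whose fronts all have the same speed.

The mechanism is a critical layer (see [16] for smooth shear flows). A staircase has a neutral wave whose phase speed equals the fluid speed on one of its slower fronts. A train of such waves, of amplitude $a$, creates a hyperbolic point on that front, where short ripples are compressed at rate $a$. Amplification of short waves at hyperbolic points is classical [11, 18], and related perturbations appear in [1, 3]. The closest rigorous result we know is [17], where a resonant transport field with zeros causes Sobolev norm growth for periodic water waves. Our use of high-order approximate solutions follows Grenier [12].

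There are two main difficulties. First, the ripple emits long waves, which three-wave instabilities could amplify faster than the ripple grows. We make the data periodic over a long interval, with the wave train in the lowest Fourier mode. The linearized flow is then bounded in $H^{-1/2}$.

Second, the ripple becomes nonlinear long before it overturns, and we cannot follow its shape. We follow only its energy and momentum. The momentum forces the ripple to grow taller. A front that remains a graph must keep a fixed share of its energy in vertical motion, and the energy balance then makes that growth impossible.

Section 2 collects facts about bounded solutions. Section 3 derives the front equations and finds the neutral wave, and Section 4 constructs the wave train. Section 5 states the theorems and reduces them to five lemmas, which are proved in Sections 6–9. The appendix contains the operator estimates.

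## 2. Preliminaries

Write $z=(x,y)$ and $G(z)=K_0(|z|)/2\pi$, so that $\psi=-G*q$. With $\kappa=\sqrt{1+\xi^2}$,
$$|G|+|\nabla G|\lesssim |z|^{-1}e^{-|z|/2},\qquad \int G(\zeta,y)e^{-i\xi\zeta}\,d\zeta=\frac{e^{-\kappa|y|}}{2\kappa}.$$
Fix a smooth cutoff $0\le\chi_0\le1$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$.

### 2.1. Some facts about bounded solutions

For bounded $q_0$, (1.1) has a unique global solution. It is transported by area-preserving homeomorphisms with bounded, log-Lipschitz velocity. This is Yudovich's argument, and no decay is needed because $\nabla G\in L^1$: the uniform distance $d$ between two flows with the same data satisfies $d'\lesssim d(1+|\log d|)$. By uniqueness and the Arzelà–Ascoli theorem, if uniformly bounded data converge in $L^1_{\rm loc}$, their flows converge locally uniformly.

Let $m_\varrho$ be a radial mollifier of radius $\varrho$. Mollification changes the logarithmic kernel only inside that radius. So if $|\Delta\phi|\lesssim1$, then
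$$|\nabla\phi-m_\varrho*\nabla\phi|\lesssim\varrho,\qquad |\partial_i\phi(z)|\lesssim\varrho+\varrho^{-1}\|\partial_i\phi\|_{L^2(B(z,\varrho))}. \tag{2.1}$$
For a Lipschitz vector field $Z$ and decaying $\phi$, integration by parts gives
$$-\int(\Delta\phi-\phi)\,Z\cdot\nabla\phi=\int\partial_iZ_j\,\partial_i\phi\,\partial_j\phi-\tfrac12(|\nabla\phi|^2+\phi^2)\operatorname{div}Z. \tag{2.2}$$

Given two solutions $q,\bar q$, put $\sigma=q-\bar q$, $\psi'=\psi-\bar\psi$, $u'=u-\bar u$ and $\bar D_t=\partial_t+\bar u\cdot\nabla$. For a smooth weight $\chi$, let $\psi^\chi=-G*(\chi\sigma)$ and $E_\chi=\frac12\|\psi^\chi\|_{H^1}^2$. Since $(\Delta-1)(\chi\psi')=\chi\sigma+2\nabla\cdot(\psi'\nabla\chi)-\psi'\Delta\chi$,
$$\|\psi^\chi-\chi\psi'\|_{H^1}\lesssim\|(|\nabla\chi|+|\nabla^2\chi|)\psi'\|_{L^2}. \tag{2.3}$$
The equation $\sigma_t+\nabla\cdot(\bar u\sigma+u'q)=0$ gives
$$\frac{dE_\chi}{dt}=-\int\sigma\psi^\chi\bar D_t\chi-\int\chi\sigma\,\bar u\cdot\nabla\psi^\chi-\int q\,u'\cdot\nabla(\chi\psi^\chi). \tag{2.4}$$

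**Lemma 2.1 (Finite speed).** *Suppose that $q,\bar q,\nabla\bar u$ are bounded, and that $\sigma(0)$ is supported in $\{|x|\ge L,\ |y|\le C\}$. Then $|u'|\le Ce^{Ct-L/C}$ for $|x|\le L/2$.*

*Proof.* Take $\chi=e^{-\delta\langle x-x_0\rangle}$, with $|x_0|\le L/2$ and $\delta$ a small constant. By (2.3), $E_\chi\approx\|\chi\psi'\|_{H^1}^2$. Each term in (2.4) is $O(E_\chi)$: use $H^{-1}$–$H^1$ duality for the first and (2.2) for the second. Conclude by Gronwall's inequality and (2.1). ∎

## 3. The QGSW multi-front equation

### 3.1. Steady state solutions

For $\varphi=0$ the velocity is $(U(y),0)$, where
$$U(y)=\sum_j\gamma_je^{-|y-h_j|},\qquad -U''+U=2\sum_j\gamma_j\delta_{h_j}. \tag{3.1}$$
Put $U_j=U(h_j)$. We use two conditions on the staircase.

**(A)** There is $c\in\{U_1,\dots,U_N\}$ with $c<\max_jU_j$ such that $U'(h_j-)U'(h_j+)\ne0$ whenever $U_j=c$.

**(B)** There is $c\in\{U_1,\dots,U_N\}$ such that $U'(h_j-)U'(h_j+)>0$ whenever $U_j=c$.

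For each $N\ge2$, (A) holds outside a null set of parameters. Condition (B) says that the fronts of speed $c$ lie on the flanks of jets. It implies (A) with the same $c$, since $U$ attains its maximum at a front. For two fronts, (B) holds if $\gamma_2<\gamma_1e^{-(h_2-h_1)}$.

From now on (A) holds, $c$ is fixed, and $\mathcal C=\{j:U_j=c\}$.

### 3.2. Equation of the fronts

The fronts at time $t$ are the images of the initial graphs under the flow. A solution **overturns** if two particles of one front strictly reverse their horizontal order. It becomes **$A$-steep** if two particles of one front satisfy $|y-y'|>A|x-x'|$. A solution that overturns has become $A$-steep for every $A$.

In the absence of overturning, each front is a graph $Y_j=h_j+\varphi_j$, possibly completed by vertical segments, and (1.2) holds almost everywhere. Integrate the transport equation for $\operatorname{sgn}(y-Y_i)$ in $y$. This gives $\partial_t\varphi_i=\partial_x[\psi(x,Y_i)]$ in distributions, that is,
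$$\partial_t\varphi_i=-\partial_x\mathcal F_i(\varphi),\qquad \mathcal F_i=\sum_j2\gamma_j\int_{\mathbb R}\int_0^{Y_i(x)-Y_j(x-\zeta)}G(\zeta,y)\,dy\,d\zeta. \tag{3.2}$$

### 3.3. Structure of the equation

Let $\bar\varphi$ be a smooth solution and put $d_{ij}=\bar Y_i(x)-\bar Y_j(x-\zeta)$. The difference $w=\varphi-\bar\varphi$ satisfies
$$w_t=\mathcal Lw+\partial_x\mathcal Q(w),\qquad(\mathcal Lw)_i=-\partial_x\big(V_iw_i-(\mathcal Gw)_i\big), \tag{3.3}$$
where
$$V_i=\bar u_1(x,\bar Y_i)=\sum_j2\gamma_j\int G(\zeta,d_{ij})\,d\zeta,\qquad(\mathcal Gw)_i=\sum_j2\gamma_j\int G(\zeta,d_{ij})w_j(x-\zeta)\,d\zeta,$$
$$\mathcal Q_i=-\sum_j2\gamma_j\int_{\mathbb R}\int_0^{w_i(x)-w_j(x-\zeta)}\big[G(\zeta,d_{ij}+y)-G(\zeta,d_{ij})\big]\,dy\,d\zeta.$$
The operator $V-\mathcal G$ is symmetric for $\langle v,w\rangle=\sum\gamma_j\int v_jw_j$. For $\bar\varphi=0$ we write $\mathcal G=\mathcal G_0$, and $V-\mathcal G_0$ has symbol
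$$M_{ij}(\xi)=U_i\delta_{ij}-\gamma_j\kappa^{-1}e^{-\kappa|h_i-h_j|}.$$

### 3.4. The critical wave

For $\mathbf e\in\mathbb R^N$ let $\phi(y)=\kappa^{-1}\sum\gamma_j\mathbf e_je^{-\kappa|y-h_j|}$. Then $M(\xi)\mathbf e=c\,\mathbf e$ is equivalent to
$$-\phi''+\kappa^2\phi=2\sum\gamma_j\mathbf e_j\delta_{h_j},\qquad(U_j-c)\mathbf e_j=\phi(h_j). \tag{3.4}$$
For $\bar\varphi=a\mathbf e\sin\xi x$, expansion of $V_j$ gives $V_j=U_j+av_j\sin\xi x+O(a^2)$, with
$$v_j=U'(h_j\pm)\mathbf e_j-\phi'(h_j\pm).$$
Both signs give the same value.

**Lemma 3.1.** *There are $k>0$, $\mathbf e\in\ker(M(k)-c)$ and $b\in\mathcal C$ such that $kv_b=-1$, $|kv_j|\le1$ for $j\in\mathcal C$, and $M(\xi)-c$ is invertible for $|\xi|>k$.*

*Proof.* Let $I$ be a component of $\mathbb R\setminus\{h_j:j\in\mathcal C\}$ containing a fastest front. On $H^1_0(I)$ consider the form
$$\int_I\phi'^2-\sum_{h_j\in I}\frac{2\gamma_j}{U_j-c}\,\phi(h_j)^2.$$
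By (3.1), its value at $\phi_0=(U-c)_+1_I$ is $-\int U\phi_0<-\int\phi_0^2$. Hence it has an eigenvalue $-\kappa^2<-1$. The eigenfunction, extended by zero, solves (3.4). So $M(\xi)-c$ is singular for some $\xi>0$.

The identity $\kappa^{-1}e^{-\kappa|h|}=\frac1\pi\int e^{ih\zeta}(\zeta^2+\kappa^2)^{-1}d\zeta$ shows that the eigenvalues of $M$ increase strictly with $\kappa$. There are therefore finitely many such $\xi$. Let $k$ be the largest.

Take a nonzero solution of (3.4) for $\xi=k$. It vanishes at $h_j$ for $j\in\mathcal C$. Its restriction to one component on which it is nonzero is thus another solution, with a new $\mathbf e$. At a finite endpoint $h_j$ of this component, the inner derivative is nonzero by ODE uniqueness, so $\mathbf e_j\ne0$. Evaluating $v_j$ from the outside and using (A) gives $v_j\ne0$. Choose $b\in\mathcal C$ maximizing $|v_j|$ and normalize $\mathbf e$. ∎

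## 4. Periodic background solutions

Let $\mathbb T=\mathbb R/(2\pi/k)\mathbb Z$, let $a$ be small, and let $T=O(a^{-1}\log a^{-1})$. A *background of order $m$* is a periodic function on $[0,T]$ with
$$\|\bar\varphi-a\mathbf e\sin k(x-ct)\|_{C^m}+\|(\partial_t+c\partial_x)\bar\varphi\|_{C^m}\le a^{3/2}. \tag{4.1}$$
Then, in $C^{m-2}$,
$$V_j=U_j+av_j\sin k(x-ct)+O(a^{3/2}),\qquad(\partial_t+c\partial_x)V_j=O(a^{3/2}). \tag{4.2}$$
Let $S(t,t')$, $t\ge t'$, be the propagator of $\mathcal L$, and let $\rho=e^{-a\langle x-ct\rangle}$. The letter $\Lambda\ge2$ denotes a large constant depending only on the staircase.

**Lemma 4.1.** *Let $4\le n\le m-10$ and $0<\varepsilon<1$.*

1. *For $|\varsigma|\le2$, $\|S(t,t')\|\lesssim e^{\Lambda a(t-t')}$ on $H^\varsigma(\mathbb T)$, and also for the norm $\|\rho^2w\|_{H^\varsigma(\mathbb R)}$.*
2. *On mean-zero functions in $H^{-1/2}(\mathbb T)$, $\|S(t,t')\|\lesssim1$.*
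3. *Let $w$ be a smooth periodic mean-zero solution of (3.3) with an added force $f$, and suppose $\|w\|_{C^{1+\varepsilon}}\le a^2$. There is $E_n\approx\|w\|_{H^n}^2$ with*
$$E_n'\le(2n+2)aE_n+Ca\|w\|_{H^{-1/2}}^2+C\|f\|_{H^n}\|w\|_{H^n}.$$
4. *If also $f=0$, then $\|w(t)\|_{L^n}\lesssim e^{at}\big(\|w(0)\|_{L^n}+a^{-1}\sup_{[0,t]}\|w\|_{H^{-1/2}}\big)$.*

*Proof.* (1) The operator $\partial_x\mathcal G_0$ is skew, and the $x$-derivatives of $V$ are $O(a)$. Use the energy estimate for transport equations and Proposition A.1.

(2) Let $w^\pm=P_\pm w$ be the positive and negative frequency parts, and extend $\langle\cdot,\cdot\rangle$ bilinearly. By symmetry,
$$\tfrac12\tfrac d{dt}\langle|\partial_x|^{-1}w,w\rangle=i\langle w^+,(V-\mathcal G)w^+\rangle-i\langle w^-,(V-\mathcal G)w^-\rangle.$$
Only the parts of $V-\mathcal G$ that shift frequency by at least $2k$ contribute. These have size $O(a^{3/2})$, by (4.2) and Proposition A.1. Their contribution is $O(a^{3/2}\|w\|_{H^{-1/2}}^2)$, because $P_\mp VP_\pm$ is smoothing and $\mathcal G-\mathcal G_0$ gains two derivatives. Finally, $a^{3/2}T\to0$.

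(3) Put $E_n=\langle\varpi\partial_x^nw,\partial_x^nw\rangle$, where $\varpi_j=1$ for $j\in\mathcal C$ and $\varpi_j=\big(\frac{V_j-c}{U_j-c}\big)^{2n+1}$ otherwise. At top order, the transport terms multiply $(\partial_x^nw_j)^2$ by
$$(\partial_t+V_j\partial_x)\varpi_j-(2n+1)\varpi_j\partial_xV_j.$$
This is $O(a^{3/2})$ for $j\notin\mathcal C$ and at most $(2n+1)a+O(a^{3/2})$ for $j\in\mathcal C$. The other linear terms, including the commutator $[\varpi,\partial_x\mathcal G_0]$, contribute $O(a\|w\|_{H^n}\|w\|_{H^{n-1}})$. They are absorbed by interpolation with $H^{-1/2}$. The nonlinear term is $O(a^2E_n)$ by Proposition A.2.

(4) We have
$$\partial_tw_j^++\partial_x(V_jw_j^+)-i\gamma_jw_j^+=R_jw+P_+\partial_x\mathcal Q_j.$$
Here $R_j$ collects $\partial_x[V_j,P_+]$ and the lower-order parts of $P_+\partial_x\mathcal G$, and it maps $H^{-1/2}$ into $H^{1/2}\subset L^n$.

The flow of $V_j$ from $t'$ to $t$ has derivative at least $\frac12e^{-a(t-t')}$. For $j\in\mathcal C$ this follows from (4.2). Otherwise $\int\partial_xV_j\,dt=[\log|V_j-c|]+o(1)=o(1)$ along trajectories. The propagator of the left side thus has norm at most $2e^{a(t-t')}$ on $L^n$. Since $\|\partial_x\mathcal Q\|_{L^n}\lesssim a^2\|w\|_{L^n}$, Duhamel's formula and Gronwall's inequality give the claim. ∎

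The $H^n$ estimate gives local smooth periodic solutions by the usual regularization. They continue as long as the hypothesis of part 3 holds.

**Proposition 4.2.** *For every $m$ and all small $a$, (3.2) has a smooth solution on $[0,T]$ that is a background of order $m$.*

*Proof.* Work in the variable $x-ct$ and seek a series $\sum a^l\varphi^{(l)}$ with $\varphi^{(1)}=\mathbf e\sin kx$. The map $\mathcal F$ is smooth near $0$ from $C^{j+1}$ to $C^j$ and commutes with translations. We claim that $\varphi^{(l)}$ can be chosen as a finite sum of harmonics $e^{ijkx}$, with $j\ne0$ and $j\equiv l \pmod 2$, whose coefficients are polynomials in $t$ of degree at most $(l-1)/2$.

By induction, the forcing at order $l$ has this form with degree at most $(l-2)/2$. For $|j|\ge2$, the operator $\partial_t+ijk(M(jk)-c)$ is invertible on polynomials and preserves their degree. For $|j|=1$, $l$ is odd, so the forcing has degree at most $(l-3)/2$. Since $M(k)$ is diagonalizable, solving raises the degree by at most one. This proves the claim.

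As $a^2T=O(a\log a^{-1})$, the sum truncated at a large order $l$ is a background of any fixed order. Its residual is $O(a^{l/3})$ in every fixed norm. Apply Lemma 4.1(3) to its difference from the exact solution with the same data. The difference is $O(a^{l/3-C})$ in $H^{m+3}$, with $C$ independent of $l$. Take $l$ large. ∎

## 5. Overturning for small initial data

**Theorem 5.1.** *Let $s\ge1$ be an integer.*

1. *Assume (B). There is $C$ such that, for every small $a>0$, there is $\varphi_0\in C_c^\infty(\mathbb R;\mathbb R^N)$ with*
$$\|\varphi_0\|_{C^s}\le Ca,\qquad\operatorname{supp}\varphi_0\subset\{|x|\le2a^{-1}\log^2a^{-1}\},$$
*whose solution overturns before time $Ca^{-1}\log a^{-1}$.*
2. *Assume (A) and let $A>0$. The same holds with "becomes $A$-steep" in place of "overturns".*

In particular, data of size $\delta$ in $H^s$ can break by time $C\delta^{-2}\log^3\delta^{-1}$.

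**Theorem 5.2.** *Let $s\ge1$, and let $\mathcal X\subset H^s(\mathbb R;\mathbb R^N)$ be the open set of data with $Y_1<\dots<Y_N$. Under (B), the data that overturn in finite time are open and dense in $\mathcal X$. Under (A), the data that become $A$-steep for every $A$ form a dense $G_\delta$ subset of $\mathcal X$.*

**Parameters.** Set
$$K=a^{-n_1},\quad\ell_0=a^{n_0},\quad e^{-aT_0}=\ell_0^s,\quad T=T_0+2a^{-1}\log K,\quad L=a^{-1}\log^2a^{-1}.$$
We choose $n_1$ first, in the proof below. We then take $n_0$ large, $\varepsilon$ small, $n$ large, $m=n+10$, and finally $a$ small.

The constants $c_0,C_0,C_1$ depend only on the staircase and $A$. Other constants may depend on all parameters except $a$. We write $X\lessapprox Y$ if $X\le a^{-C}Y$ for small $a$, **with $C$ independent of $n_0$ and the later parameters**. Such losses are absorbed by any fixed positive power of $\ell_0$ once $n_0$ is large.

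**The data.** Let $\bar\varphi$ be given by Proposition 4.2, and let $\dot x_*=V_b(t,x_*)$, $x_*(0)=0$. By (4.2), $|x_*-ct|\lesssim a^{1/2}$ and
$$\partial_xV_b=-a+O(a^{3/2})\quad\text{for }|x-x_*|\le8a^{1/4}. \tag{5.1}$$
Define the wavelength and height of the ripple by
$$\ell(t)=\ell_0\exp\int_0^t\partial_xV_b(t',x_*)\,dt'\approx\ell_0e^{-at},\qquad\ell_*=\ell(T_0),\qquad r(t)=\frac{a^5\ell_*^2}{\ell(t)}.$$
Fix a real Schwartz function $g$ with $g(0)=1$ and $\operatorname{supp}\hat g\subset[-1,1]$. Let $W_j=0$ for $j\ne b$, and let $W_b$ be the periodization of
$$r\,g\Big(\frac{x-x_*}{K\ell}\Big)\cos\Big(\frac{x-x_*}{\ell}+\gamma_bt\Big). \tag{5.2}$$
Put
$$\nu=a^5K^{1/2}\ell_*^2,\qquad P_*=\nu^2/\ell_*,\qquad\delta_0=\ell_0^{1/(2\Lambda)},\qquad\mathcal E=\delta_0^{1/2}\ell_*^4.$$
Then $\|W\|_{H^\varsigma}\approx\nu\ell^{-\varsigma-1/2}$ and $\|W(0)\|_{C^s}\le a$. Our choices ensure
$$K^2\ell_0^{1/2}\le a^2,\qquad\mathcal E\le a^{10}\nu^2,\qquad\ell_*^{-\varepsilon}\le a^{-1}.$$

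Let $\bar\varphi+w^p$ be the periodic solution with $w^p(0)=W(0)$. Our data on the line are
$$\varphi_0=\chi_0(x/L)\big(\bar\varphi(0)+W(0)\big).$$
They have the size and support required in Theorem 5.1.

**Lemma 5.3 (Compression).** *The function $w^p$ is smooth on $[0,T_0]$, with $\|w^p\|_{C^{1+\varepsilon}}\le a^2$. At time $T_0$,*
$$\|w^p-W\|_{H^{-1/2}}\lesssim a\nu,\quad\|w^p\|_{H^{-1}}\lesssim\delta_0\nu,\quad\|w^p\|_{L^2}^2\lesssim a^{-2}P_*,\quad\|w^p\|_{L^\infty}\lesssim a^3\ell_*.$$

We argue by contradiction. The remaining lemmas use the following assumption.

**Graph assumption.** On $[0,T]$, the solution with data $\varphi_0$ does not overturn (in part 1), or does not become $A$-steep (in part 2).

Let $w,\sigma,\psi',u'$ be the differences between this solution and the background.

**Lemma 5.4 (Weighted estimates).** *At time $T_0$, $|w-w^p|\le e^{-1/a}$ for $|x|\le L/3$. For $T_0\le t\le T$ we have $\|\rho w\|_{L^2}\lessapprox\ell_*^{3/2}$. On the strip $\Sigma=\{|x-ct|\le1\}$,*
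$$|w|+|u'|\lessapprox\ell_*,\qquad\|\psi'\|_{L^2(\Sigma)}\lessapprox\delta_0\ell_*^2,\qquad\|u'\|_{L^2(\Sigma)}\lessapprox\ell_*^{5/3}.$$

For $t\ge T_0$, put $\tau=a(t-T_0)$ and $\eta=y-\bar Y_b$. Define the label $\alpha$ by $\alpha_t+V_b\alpha_x=0$ and $\alpha(T_0,x)=x-x_*(T_0)$. By (5.1), $\alpha_x=(1+o(1))e^\tau$ on $|\alpha|\le8a^{1/4}$. Let $d$ be one tenth of $\min_j\min(1,h_{j+1}-h_j)$, and set
$$\chi=\big[\chi_0(a^{-1/4}\alpha)\,\chi_0(\eta/d)\big]^n,\qquad\Pi=\int\chi^2\big|_{\eta=0}\,|w_b|^3dx,\qquad D=\|\chi u'\|_{L^2}^2+\Pi.$$
Considering separately the set where the bracket is less than $a$, we obtain for large $n$
$$|\nabla\chi|\lessapprox\chi+\ell_*^5,\qquad|\nabla^2\chi|\lessapprox1. \tag{5.3}$$

**Lemma 5.5 (Energy).** *There is a Lipschitz function $H$ on $[T_0,T]$ such that $H(T_0)\le\nu^2/a$, $-C_0\Pi\le H\le C_0D+\mathcal E$, and*
$$H'=2aH-2a\|\chi u_2'\|_{L^2}^2+O(a^{3/2}D+\mathcal E).$$

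**Lemma 5.6 (Momentum).** *On $[T_0,T]$,*
$$\int_{|\alpha|\le4a^{1/4}}w_b^2\,dx\lesssim a^{-2}e^\tau P_*,\qquad e^{-\tau}\int_{|\alpha|\le4K\ell_*}w_b^2\,dx\ge\frac{P_*}{C}-\frac{Ce^{\Lambda\tau}}{K\ell_*}\int_{T_0}^tD.$$

**Lemma 5.7 (Vertical velocity).** *There is $C_1$ such that, for every interval $I\subset[T_0,T]$ of length $C_1$,*
$$\int_ID\le C_0\int_I\|\chi u_2'\|_{L^2}^2+C\mathcal E.$$
*Moreover, $\Pi\lesssim(a^{-2}e^\tau P_*)^{4/3}$ on $[T_0,T]$.*

*Proof of Theorem 5.1.* Put $t_i=T_0+iC_1$, $\tau_i=aiC_1$, and
$$H_i=\nu^{-2}e^{-2\tau_i}H(t_i),\qquad D_i=\nu^{-2}\int_{t_i}^{t_{i+1}}e^{-2\tau}D\,dt.$$
Lemmas 5.5 and 5.7 give, for some $0<c_0<1$,
$$H_0\le a^{-1},\qquad H_{i+1}\le H_i-c_0aD_i+a^9,\qquad c_0|H_i|\le D_i+a^9. \tag{5.4}$$
For the last inequality, note that $\nu^{-2}e^{-2\tau}H$ varies by $O(aD_i+a^{10})$ on $[t_i,t_{i+1}]$. Set
$$i_1=\lceil40c_0^{-2}a^{-1}\log a^{-1}\rceil,\qquad\beta=41C_1c_0^{-2},\qquad n_1=(\Lambda+2)\beta+3.$$
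Thus $e^{\tau_{i_1}}\le a^{-\beta}$.

*Step 1: $H_i\le-1$ for some $i\le i_1$.* Suppose not. Summing (5.4) gives $\sum_{i<i_1}D_i\lesssim a^{-2}$, so $\int_{T_0}^{t_{i_1}}D\lesssim a^{-2-2\beta}\nu^2$. By the choice of $n_1$, the error in Lemma 5.6 is $O(aP_*)$.

Up to time $t_{i_1}$ we therefore have $\int w_b^2\gtrsim e^\tau P_*$ over an interval of length $O(e^{-\tau}K\ell_*)$, on which $\chi=1$. Hölder's inequality gives
$$\Pi\gtrsim e^{2\tau}P_*^{3/2}(K\ell_*)^{-1/2}=a^5e^{2\tau}\nu^2.$$
Hence $D_i\ge a^6$, and (5.4) yields
$$H_{i+1}\le H_i-\tfrac12c_0^2a\,(|H_i|+a^7).$$
Such a sequence becomes negative within $18c_0^{-2}a^{-1}\log a^{-1}$ steps. It passes $-1$ within a further $16c_0^{-2}a^{-1}\log a^{-1}$ steps. This is a contradiction.

*Step 2.* By (5.4), $H_i\le-\frac12$ for all later $i$. Choose $i$ with $K\le e^{\tau_i}\le2K$. Lemmas 5.5 and 5.7 give
$$K^2\nu^2\lesssim\Pi(t_i)\lesssim(a^{-2}KP_*)^{4/3}=a^{2/3}K^{5/3}\nu^2.$$
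This is false for small $a$, so the graph assumption fails. ∎

*Proof of Theorem 5.2.* Overturning and $A$-steepness are strict inequalities for two particles. They are open conditions by the continuity statement in Section 2.1.

For density, take a compactly supported element of $\mathcal X$ and add $\varphi_0(\cdot-x_j)$, where $\varphi_0$ is a small datum from Theorem 5.1 and $x_j\to\infty$. After translation by $-x_j$, the initial potential vorticities converge locally to that of $\varphi_0$. The same strict inequality therefore holds for large $j$. The last assertion follows from Baire's theorem. ∎

## 6. Compression estimate

We prove Lemma 5.3, writing $w$ for $w^p$. Let $\theta=r/\ell\approx a^5e^{-2a(T_0-t)}$. Assume on a subinterval of $[0,T_0]$ starting at $0$ that
$$\|w\|_{C^{1+\varepsilon}}\le a^2,\qquad\|w-W\|_{H^{-1/2}}\le\nu. \tag{6.1}$$
Since $\nu\le ar(0)$, parts 3 and 4 of Lemma 4.1 give
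$$\|w\|_{H^n}\lesssim\nu\ell^{-n-1},\qquad\|w\|_{L^n}\lesssim r.$$
Split $w$ at frequency $\ell^{-1-\varepsilon/4}$ and use Bernstein's inequality. For large $n$ this gives $\|w\|_{C^\varsigma}\lesssim r\ell^{-\varsigma-\varepsilon}$ for $\varsigma=\varepsilon,1+\varepsilon$. Interpolating also between $H^{-1/2}$ and $H^n$, we obtain
$$\|w\|_{C^{1+\varepsilon}}\lesssim a^{-2}\theta,\qquad\|w\|_{C^\varepsilon}\lesssim a^{-2}\theta\ell,\qquad\|w\|_{L^2}\lesssim a^{-1}\nu\ell^{-1/2}. \tag{6.2}$$
Proposition A.2 and interpolation now give
$$\|\partial_x\mathcal Q\|_{H^{-1/2}}\lesssim a^{-3}\theta\nu,\qquad\|\partial_x\mathcal Q\|_{H^{-1}}\lesssim a^{-3}\theta\nu\ell^{1/2}.$$

The function (5.2) solves $f_t+\partial_x(V^{\rm lin}f)=\gamma_b\partial_x|\partial_x|^{-1}f$ exactly, where $V^{\rm lin}$ is the first-order Taylor polynomial of $V_b$ at $x_*$. The rest of $\partial_x\mathcal G$ gains a derivative, and $V_b-V^{\rm lin}=O(|x-x_*|^2)$. Therefore
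$$\|(\partial_t-\mathcal L)W\|_{H^{-1/2}}\lesssim K^2\ell\nu.$$
The time integral of this bound is $O(a\ell_0^{1/2}\nu)$. Duhamel's formula and Lemma 4.1(2) give $\|w-W\|_{H^{-1/2}}\lesssim a\nu$. Together with (6.2), this improves (6.1), so all these bounds hold on $[0,T_0]$.

It remains to estimate $\|w(T_0)\|_{H^{-1}}$. The function $W$ and its residual contribute $O(\ell_0^{1/2}\nu)$. By parts 1 and 2 of Lemma 4.1, the nonlinear term contributes at most
$$Ca^{-3}\nu\int_0^{T_0}\theta\,\min\{1,e^{\Lambda a(T_0-t)}\ell_0^{1/2}\}\,dt\lesssim a\delta_0\nu.$$
Here we used $\min\{1,X\}\le X^{1/\Lambda}$. ∎

## 7. Weighted estimates

We prove Lemma 5.4. The periodic fronts are bounded in $C^{1+\varepsilon}$ up to time $T_0$, so their velocity is uniformly Lipschitz. Lemma 2.1 and a comparison of trajectories give the first assertion, since $L/T\to\infty$.

Elsewhere $|w|\lesssim T$, and $\rho$ is smaller than every power of $a$. Lemma 5.3 thus gives
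$$\|\rho w(T_0)\|_{L^2}\lessapprox\ell_*^{3/2},\qquad\|\rho^2w(T_0)\|_{H^{-1}}\lessapprox\delta_0\ell_*^2.$$
Note that $e^{\Lambda a(T-T_0)}\lessapprox1$.

### 7.1. The $L^2$ estimate

Write $\sigma=\sum\sigma_j$, where $\sigma_j=\gamma_j[\operatorname{sgn}(y-Y_j)-\operatorname{sgn}(y-\bar Y_j)]$. The distribution $\partial_t\sigma_j+\nabla\cdot(u\sigma_j)$ is a measure on $y=\bar Y_j$. If $f$ vanishes on that curve, then
$$\frac d{dt}\int f\sigma_j=\int\sigma_j(\bar D_tf+u'\cdot\nabla f). \tag{7.1}$$

Let $\mathcal Y=y-\sum_j\bar\varphi_j\chi_0((y-h_j)/d)$, which equals $h_j$ on the $j$-th background front. Then
$$P:=-\sum_j\int\rho^2(\mathcal Y-h_j)\sigma_j\approx\|\rho w\|_{L^2}^2.$$
The function $\bar u_2$ is a sum of single-layer potentials with smooth densities of size $a$, so $|\bar u_2|+|\nabla\bar u_2|\lesssim a$. Since $\bar D_t\mathcal Y$ vanishes on the background fronts,
$$|\bar D_t\mathcal Y|\le\Lambda a|\mathcal Y-h_j|\quad\text{for every }j. \tag{7.2}$$

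Derivatives of $\rho$ gain a factor $a$. So the only term of $P'$ not directly bounded by $aP$ is $\int\rho^2\sigma u'\cdot\nabla\mathcal Y$. By (2.2) with $Z=\rho^2\nabla^\perp\mathcal Y$, it is $O(a\|\rho\psi'\|_{H^1}^2)$. For any test function $f$,
$$\Big|\int\rho\sigma f\Big|\lesssim\|\rho w\|_{L^2}\|f\|_{L^2_xL^\infty_y}\lesssim\|\rho w\|_{L^2}\|f\|_{L^2}^{1/2}\|f\|_{H^1}^{1/2}. \tag{7.3}$$
With (2.3), this gives $\|\rho\psi'\|_{H^1}^2\lesssim P$. Hence $P'\le\Lambda aP$, after enlarging $\Lambda$, and $\|\rho w\|_{L^2}\lessapprox\ell_*^{3/2}$.

### 7.2. Pointwise estimates

Suppose the vertical sections of a set $\Omega$ have length at most $|v(x)|$. Its area in a disc of radius $\varrho$ is $O(\min\{\varrho^2,\varrho^{1/2}\|v\|_{L^2}\})$. Summing over dyadic radii gives
$$\int_\Omega\frac{dz'}{|z-z'|}\lesssim\|v\|_{L^2}^{2/3}. \tag{7.4}$$
A particle that is in $\Sigma$ at time $t$ has stayed, since time $T_0$, in a region where $\rho\gtrapprox1$. There $|u'|\lessapprox\ell_*$, by (7.4) and the decay of $\nabla G$. For a particle of the $j$-th front, (7.2) and Gronwall's inequality give $|\mathcal Y-h_j|\lessapprox\ell_*$. Thus $|w|\lessapprox\ell_*$ on $\Sigma$, including on any vertical segments.

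### 7.3. The stream function

We have $\|\partial_yG(\zeta,\cdot)\|_{L^2}\lesssim|\zeta|^{-1/2}e^{-|\zeta|/2}$, which bounds the $C^{1/2}$ seminorm of $G(\zeta,\cdot)$. Without any regularity of $w$, it follows that
$$\|\rho^2\mathcal Q\|_{L^{4/3}}\lesssim\|\rho w\|_{L^2}^{3/2}\lessapprox\ell_*^{9/4}\le\delta_0\ell_*^2.$$
Since $L^{4/3}\subset H^{-1/2}$, equation (3.3) and Lemma 4.1(1) give $\|\rho^2w\|_{H^{-3/2}}\lessapprox\delta_0\ell_*^2$.

For a test function $f$,
$$\int\sigma_jf\,dy=-2\gamma_jw_jf(x,\bar Y_j)+O\big(|w_j|^{3/2}\|f_y(x,\cdot)\|_{L^2}\big). \tag{7.5}$$
If $f\in H^2(\mathbb R^2)$, its trace lies in $H^{3/2}$ and $f_y\in L^4_xL^2_y$. Hence
$$\|\rho^2\psi'\|_{L^2}\lesssim\|\rho^2\sigma\|_{H^{-2}}\lessapprox\delta_0\ell_*^2.$$
The first inequality uses the identity preceding (2.3), whose commutator terms carry a factor $a$.

Finally, $\|\rho^2\psi'\|_{H^1}^2\lesssim|\int\rho^4\sigma\psi'|$. By (7.3), $\|\rho^2\psi'\|_{H^1}^{3/2}\lessapprox\ell_*^{5/2}$, which gives the bound on $u'$. ∎

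## 8. Energy and momentum estimates

Write $V=V_b$, $\bar Y=\bar Y_b$ and $\|\cdot\|=\|\cdot\|_{L^2(\mathbb R^2)}$. By Lemma 5.4, in $\Sigma\cap\{|\eta|\le2d\}$ we have $\sigma=\sigma_b$, and $|\eta|\lessapprox\ell_*$ on its support.

Split the background stream function as
$$\bar\psi=\psi^\sharp+\Psi,\qquad\psi^\sharp=\bar\psi(t,x,\bar Y)-V\eta.$$
Then $u^\sharp=\nabla^\perp\psi^\sharp=(V,\ \bar Y_t+V\bar Y_x-V_x\eta)$. In the coordinates $(t,x,\eta)$,
$$\bar D_tf=(\partial_t+V\partial_x-V_x\eta\partial_\eta)f+\Psi_xf_\eta-\Psi_\eta f_x. \tag{8.1}$$

Near the front, $\bar q$ depends only on $\eta$ in these coordinates. Differentiating the elliptic equation in $t$ and $x$ shows that $\bar\psi$ is smooth up to $\eta=0$ from each side. Thus $\Psi=\frac12\beta_\pm(t,x)\eta^2+O(|\eta|^3)$ for $\pm\eta>0$. The remainder keeps its order under $\partial_t$, $\partial_x$ and $\eta\partial_\eta$.

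On the front, the elliptic equation reads
$$(1+\bar Y_x^2)\beta_\pm=\bar q_\pm+\bar\psi-\Delta\psi^\sharp.$$
Because $V-c=O(a)$, (4.1) gives $(\partial_t+V\partial_x)\beta_\pm=O(a^{3/2})$, and $\bar Y_t+V\bar Y_x=O(a^{3/2})$ in $C^1$. By (5.1), on the support of $\chi\sigma$,
$$\bar D_t\Psi=2a\Psi+O(a^{3/2}\eta^2). \tag{8.2}$$

### 8.1. Proof of Lemma 5.5

Define
$$H=E_\chi-\int\chi^2\Psi\sigma.$$
By (2.3), (5.3) and Lemma 5.4,
$$\|\psi^\chi\|+\|\psi^\chi-\chi\psi'\|_{H^1}+\|\nabla^\perp\psi^\chi-\chi u'\|\lessapprox\delta_0\ell_*^2,\qquad\int_{\operatorname{supp}\chi}\eta^2|\sigma|\lessapprox\ell_*^4. \tag{8.3}$$
Call a term *negligible* if it is $O(a^{3/2}D+\mathcal E)$. This includes every term $\lessapprox\delta_0\ell_*^2(D^{1/2}+\ell_*^2)$. In particular, $E_\chi-\frac12\|\chi u'\|^2$ is negligible. The two-sided bound on $H$ follows from (8.3) and $\beta_\pm=-U'(h_b\pm)+o(1)$.

At time $T_0$, (7.5) and Lemmas 5.3 and 5.4 give
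$$H\lesssim\|\chi w_b\|_{H^{-1/2}}^2+\Pi\lesssim a^{-1/2}\nu^2.$$

By (2.4) and (7.1),
$$\begin{aligned}H'={}&-\int\chi\sigma\,u^\sharp\cdot\nabla\psi^\chi-\int\chi^2\sigma\bar D_t\Psi\\&+\int\chi\sigma(\nabla^\perp\psi^\chi-\chi u')\cdot\nabla\Psi-\int\sigma\psi^\chi\bar D_t\chi\\&-2\int\chi\sigma\Psi(\bar D_t\chi+u'\cdot\nabla\chi)-\int q\,u'\cdot\nabla(\chi\psi^\chi).\end{aligned}$$

We first check that the last four terms are negligible. On the support of $\sigma$, we have $|\nabla\Psi|\lesssim|\eta|$, and (8.1) gives $|\bar D_t\chi|\lessapprox|\eta|$. By (8.3), the third and fourth terms are $\lessapprox\delta_0\ell_*^4$, and the fifth is $\lessapprox\ell_*^5$. For the sixth, $u'\cdot\nabla\psi'=0$ gives
$$u'\cdot\nabla(\chi\psi^\chi)=u'\cdot\nabla\big(\chi(\psi^\chi-\chi\psi')\big)+2\chi\psi'u'\cdot\nabla\chi.$$
By (5.3) and (8.3), its $L^1$ norm is $\lessapprox\delta_0\ell_*^2(D^{1/2}+\ell_*^5)$.

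In the first term, replace $u^\sharp$ by $Z=(V,\ \bar Y_t+V\bar Y_x-V_x\eta\chi_0(\eta))$, which agrees with it on the support of $\chi\sigma$. With $\tilde\eta=\min(|\eta|,1)$,
$$\nabla Z=\operatorname{diag}(V_x,-V_x)+O(a^{3/2}+\tilde\eta).$$
Testing the equation for $\psi^\chi$ against $\tilde\eta^2\psi^\chi$ gives
$$\|\tilde\eta\nabla\psi^\chi\|\lesssim\|\psi^\chi\|+\|\eta^2\chi\sigma\|\lessapprox\delta_0\ell_*^2.$$
By (2.2), (5.1) and (8.3), the first term is therefore $a\|\chi u_1'\|^2-a\|\chi u_2'\|^2$, up to a negligible error. By (8.2), the second is $-2a\int\chi^2\Psi\sigma$, up to a negligible error. Their sum gives the stated identity. ∎

### 8.2. Proof of Lemma 5.6

For $\lambda\le4a^{1/4}$, put
$$f=\chi_0(\alpha/\lambda)\,\chi_0(\eta/\lambda)\,\frac{\eta}{\alpha_x},\qquad P_\lambda=-\int f\sigma.$$
Then $0\le P_\lambda\le\gamma_b\int\chi_0(\alpha/\lambda)w_b^2\alpha_x^{-1}dx$. The second inequality is an equality if $|w_b|\le\lambda$ on the support.

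The operator $\partial_t+V\partial_x-V_x\eta\partial_\eta$ annihilates both $\alpha$ and $\eta/\alpha_x$. The first three $x$-derivatives of $\alpha$ grow at most like fixed powers of $e^\tau$. By (8.1),
$$|\bar D_tf|\lesssim e^{\Lambda\tau}\eta^2/\lambda,\qquad|\nabla^2f|\lesssim e^{\Lambda\tau}/\lambda.$$
Use (7.1), and then (2.2) with $Z=\nabla^\perp f$. This gives
$$|P_\lambda'|\lesssim\frac{e^{\Lambda\tau}}\lambda\Big(\int_{\operatorname{supp}f}|u'|^2+\int_{|\alpha|\le2\lambda}|w_b|^3\Big). \tag{8.4}$$

For $\lambda=4a^{1/4}$, Lemma 5.4 shows that the time integral of (8.4) is $\lessapprox\ell_*^{10/3}$. This is less than $P_*=a^{10}K\ell_*^3$. Since $P_\lambda(T_0)\lesssim a^{-2}P_*$, the upper bound follows.

For $\lambda=2K\ell_*$, the bracket in (8.4) is at most $D$. It remains to show $P_\lambda(T_0)\gtrsim P_*$. At time $T_0$ the function $\tilde W=\chi_0(\alpha/(K\ell_*))W_b$ satisfies
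$$\|\tilde W\|_{L^2}^2\lesssim P_*,\qquad\int\tilde WW_b\gtrsim P_*,\qquad\|\tilde W\|_{H^{1/2}}\lesssim\nu/\ell_*.$$
By Lemmas 5.3 and 5.4, $\int\tilde W(w_b-W_b)=O(aP_*)$ and $|w_b|\le\lambda$ on $\Sigma$. The Cauchy–Schwarz inequality finishes the proof. ∎

## 9. Vertical velocity estimate

We prove Lemma 5.7. In Sections 9.1 and 9.2, constants depend only on the staircase, except that $C_R$ may also depend on $A$ and on a large number $R$.

### 9.1. A local inequality

Put $\omega_0=\frac12\min|U'(h_b\pm)|$, $C_1=16R/\omega_0$ and $R'=C_2R^{3/2}$, where $C_2$ is a large constant. Let $t_0\in I$. Take a particle $z^0$ of the $b$-th front with $\chi>0$ at time $t_0$, abscissa $x_0$, and height $|\eta|=r>0$. Recall that $r\lessapprox\ell_*$.

Let $x_0(t)$ move with velocity $V$, and define
$$B(t)=\{|x-x_0(t)|\le R'r,\ |\eta|\le R'r\},\qquad\mathsf e(t)=\int_{B(t)}(|u'|^2+\psi'^2),\qquad\mathsf v(t)=\int_{B(t)}|u_2'|^2.$$
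We claim that
$$r^4\le\frac C{R^2}\Big(\mathsf e(t_0)+\frac1{|I|}\int_I\mathsf e\Big)+C_R\Big(\mathsf v(t_0)+\int_I\mathsf v\Big). \tag{9.1}$$
We treat $\eta=r$; the other sign is handled in the same way.

*Case 1: a broad crest.* Suppose $w_b\ge r/2$ on $(x_0,x_0+Rr)$ or on $(x_0-Rr,x_0)$. Then $\sigma\le0$ over this interval. Test $\Delta\psi'-\psi'=\sigma$ against a nonnegative bump of height $1$ and diameter comparable to $Rr$, supported over the interval. Its $H^1$ norm is $O(1)$, so $Rr^2\lesssim\mathsf e(t_0)^{1/2}$.

Otherwise, since the front is a continuous curve, there are particles $z^-$ before $z^0$ and $z^+$ after it, with $\eta=r/2$ and $|x^\pm-x_0|\le Rr$ at time $t_0$.

*Case 2: a narrow crest, in part 2 of the theorem.* Here $|\partial_xw_b|\le A+1$. In the coordinates $(x,\eta)$, we have $\sigma=-2\gamma_b$ near $(x_0,3r/4)$ and $\sigma=0$ near $(x^+,3r/4)$, on squares of side comparable to $r/(A+1)$.

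Choose a compactly supported $f(x,\eta)$ whose $x$-derivative is the difference of two equal bumps of height $1$ on these squares. Since $\bar Y_x=O(a)$, in Cartesian coordinates we have $|\int\sigma f_x|\ge r^2/C_R$ and $\|f\|_{H^2}\le C_R$. But
$$\int\sigma f_x=-\int u_2'(\Delta f-f).$$
Thus $r^4\le C_R\mathsf v(t_0)$.

*Case 3: a narrow crest, under (B).* It suffices to find $\delta=\delta(R)>0$ for which the bounds
$$\frac1{|I|}\int_I\mathsf e\le R^2r^4,\qquad\int_I\mathsf v\le\delta^8r^4$$
cannot both hold. Assume that they do. Apply (2.1) with radii $R^{1/2}r$ and $\varrho=\delta r$. With suprema taken over the concentric half of $B(t)$,
$$\frac1{|I|}\int_I\sup|u'|\lesssim R^{1/2}r,\qquad\int_I\sup\big(|u_2'|+r|\nabla m_\varrho*u_2'|\big)\le C_R\delta r. \tag{9.2}$$

A particle there satisfies
$$\dot\eta=u_2'+O(a|u'|+a|\eta|),\qquad\dot x-\dot x_0=u_1'+O(|\eta|+aR'r).$$
Take $C_2$ large, then $\delta$ and $a$ small. By continuity, the three particles stay in the concentric quarter of $B(t)$ throughout $I$, and their $\eta$-coordinates change by less than $r/10$. In particular, $y^0-y^\pm\ge r/4$.

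Near the front, $-\Delta\psi=-q-\psi$ is within $o(1)$ of one of the two values $U'(h_b\pm)$. By (B), it has a fixed sign and modulus at least $\omega_0$. The mollified velocity $\tilde u=m_\varrho*u$ satisfies $|u-\tilde u|\lesssim\delta r$ and
$$\partial_y\tilde u_1=-m_\varrho*\Delta\psi+\partial_x\tilde u_2,\qquad\partial_x\tilde u_1=-\partial_y\tilde u_2.$$
Integrate along the segments from $z^\pm$ to $z^0$. Using (9.2) and $|\nabla\bar u_2|\lesssim a$, we get
$$\frac d{dt}(x^0-x^\pm)=\Omega_\pm(t)(y^0-y^\pm)+f_\pm(t),\qquad\int_I|f_\pm|\le C_R(\delta+a)r.$$
Here $\Omega_\pm$ have the same fixed sign, and $|\Omega_\pm|\ge\omega_0$.

Move from $t_0$ through a time $|I|/2$, forward or backward within $I$. For small $\delta$, both differences $x^0-x^\pm$ change by more than $Rr$, in the same direction. Initially $x^0-x^-\in[0,Rr]$ and $x^0-x^+\in[-Rr,0]$. So one pair strictly reverses its order, contrary to the graph assumption. This proves (9.1).

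### 9.2. Summation

Fix $t_0\in I$ and apply Vitali's selection to the intervals of radius $2R'|w_b(x)|$ about the points with $\chi>0$ and $w_b\ne0$. We obtain disjoint intervals with centers $x_j$ and heights $r_j$. Every such point $x$ lies within $CR'r_j$ of some $x_j$ for which $|w_b(x)|\le2r_j$.

The boxes $B_j(t)$ remain disjoint on $I$, because $V_x=O(a)$. By (5.3), $\chi+\ell_*^5$ varies by at most a factor $2$ on any fixed dilate of a box. It is constant along the trajectory of the center. Multiply (9.1) by $R'\chi(x_j)^2$, sum over $j$, and integrate over $t_0$. The result is
$$\int_I\Pi\le CR^{-1/2}\int_I\|\chi u'\|^2+C_R\int_I\|\chi u_2'\|^2+C_R\mathcal E. \tag{9.3}$$

Next apply (2.2) with $\phi=\psi^\chi$ and $Z=(0,\eta)$:
$$\tfrac12\|\psi^\chi_y\|^2-\tfrac12\|\psi^\chi_x\|^2\le\|\chi\eta\sigma\|\,\|\psi^\chi_y\|+Ca\|\nabla\psi^\chi\|^2+\|\psi^\chi\|^2.$$
By (8.3), this implies $\|\chi u'\|^2\lesssim\|\chi u_2'\|^2+\Pi+\mathcal E$. Insert this in (9.3) and fix $R$ large. The first assertion of Lemma 5.7 follows.

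### 9.3. The height of the ripple

By (9.1), $r\lesssim\sup_{t\in I}\sup_{B(t)}(|u'|+|\psi'|)$. By (7.4) and Lemma 5.6, the part of $\sigma_b$ with $|\alpha|\le4a^{1/4}$ contributes at most $C(a^{-2}e^\tau P_*)^{1/3}$ to this supremum. The rest of $\sigma$ lies at distance $\gtrapprox1$ from $B(t)$. Its contribution is $\lessapprox\|\rho w\|_{L^2}\lessapprox\ell_*^{3/2}$, which is smaller.

Hence $|w_b|\lesssim(a^{-2}e^\tau P_*)^{1/3}$ where $\chi>0$. A second use of Lemma 5.6 gives the bound on $\Pi$. ∎

## Appendix A. Estimate of the operators

Let $\bar\varphi$ be a background of order $m$, and put $\bar\mu=d_{ii}/\zeta$.

**Proposition A.1.** *For $|\varsigma|\le m-8$, the operator $\mathcal G-\mathcal G_0$ maps $H^\varsigma$ to $H^{\varsigma+2}$ with norm $O(a)$. Up to an operator of norm $O(a^{3/2})$, it shifts frequencies only by $\pm k$. On $H^\varsigma(\mathbb R)$, the operator $\rho^2\mathcal L\rho^{-2}-\mathcal L$ has norm $O(a)$.*

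*Proof.* Consider $w\mapsto\int J(x,\zeta)w(x-\zeta)\,d\zeta$. Its norm on $H^\varsigma$, $|\varsigma|\le l$, is bounded by a multiple of $\sum_{j\le l}\int\sup_x|\partial_x^jJ|\,d\zeta$, by Leibniz's rule, duality and interpolation. Composition with $\partial_x$ replaces $J$ by $(\partial_x+\partial_\zeta)J$.

All our kernels decay exponentially in $\zeta$. The off-diagonal kernels of $\mathcal G-\mathcal G_0$ are smooth and equal to
$$2\gamma_j\partial_yG(\zeta,h_i-h_j)\big(\bar\varphi_i(x)-\bar\varphi_j(x-\zeta)\big)+O(a^2).$$
The diagonal kernels are multiples of $K_0(|\zeta|\sqrt{1+\bar\mu^2})-K_0(|\zeta|)$. By the series for $K_0$, near $\zeta=0$ this equals $J_1+J_2\zeta^2\log|\zeta|$, with smooth $J_1,J_2=O(a^2)$. Two $\zeta$-derivatives are therefore integrable. With (4.1), this proves the first two claims.

Conjugation by $\rho^2$ changes the kernel of $\mathcal G$ by its product with $\rho^2(x)\rho^{-2}(x-\zeta)-1=O(a|\zeta|e^{2a|\zeta|})$. This product has one integrable $\zeta$-derivative of size $O(a)$. The remaining terms contain the factor $\rho_x/\rho=O(a)$. ∎

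**Proposition A.2.** *Let $w$ be periodic, with $\Theta=\|w\|_{C^{1+\varepsilon}}$ small. For $1\le p\le\infty$, $4\le n\le m-10$, and a diagonal weight $\varpi$ bounded in $C^1$,*
$$\|\mathcal Q\|_{L^p}\lesssim\|w\|_{C^\varepsilon}\|w\|_{L^p},\qquad\|\partial_x\mathcal Q\|_{L^p}\lesssim\Theta\|w\|_{L^p},\qquad|\langle\partial_x^{n+1}\mathcal Q,\varpi\partial_x^nw\rangle|\lesssim\Theta\|w\|_{H^n}^2.$$

*Proof.* Consider a diagonal term. Put $x'=x-\zeta$ and $\mu=(w_i(x)-w_i(x'))/\zeta$. Its integrand is $\zeta\Phi$, where
$$\Phi(\zeta,\bar\mu,\mu)=\int_0^\mu\big[G(\zeta,\zeta(\bar\mu+y))-G(\zeta,\zeta\bar\mu)\big]dy.$$
This vanishes to second order at $\mu=0$. All its derivatives in $(\bar\mu,\mu)$ are $O(e^{-|\zeta|/2})$, since $|r^lK_0^{(l)}(r)|\lesssim e^{-r/2}$ for $l\ge1$. Also,
$$\|\zeta\mu\|_{L^p}\le2\|w\|_{L^p},\qquad\|\mu\|_{L^\infty}\lesssim|\zeta|^{\varepsilon-1}\|w\|_{C^\varepsilon},\qquad\|\mu\|_{C^1}\lesssim|\zeta|^{\varepsilon-1}\Theta.$$
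The first two bounds follow by integration in $\zeta$.

For fixed $\zeta$, Moser's product and commutator estimates give
$$\|\partial_x^{n+1}(\zeta\Phi)-\Phi_\mu\partial_x^{n+1}(\zeta\mu)\|_{L^2}\lesssim e^{-|\zeta|/2}\|\mu\|_{C^1}\|w\|_{H^n}.$$
With $f=\partial_x^nw_i$ and $J(x,x')=\Phi_\mu$, it remains to bound
$$\iint\varpi_i(x)J(x,x')f(x)\big(f'(x)-f'(x')\big)\,dx'dx.$$
The kernel $J$ is symmetric, and
$$|J|+|(\partial_x+\partial_{x'})J|+|\zeta\partial_{x'}J|\lesssim\Theta|\zeta|^{\varepsilon-1}e^{-|\zeta|/4}.$$
In the term with $f'(x)$, integrate by parts in $x$. In the other term, split $\varpi_i(x)$ into its symmetric and antisymmetric parts in $(x,x')$. For the symmetric part, symmetrize and integrate by parts with $\partial_x+\partial_{x'}$. The antisymmetric part is $O(|\zeta|)$, so we can integrate by parts in $x'$. Each result is $O(\Theta\|f\|_{L^2}^2)$ by Schur's test.

The off-diagonal integrands are smooth and vanish to second order in $w_i(x)-w_j(x')$. The same estimates apply, and both top-order terms can be integrated by parts directly. ∎
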